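\documentclass{amsart}
\usepackage{amssymb}

\title[A short construction of the Galois action on knots]
{A short construction of the Galois action on profinite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\GT}{\widehat{GT}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\FK}{\mathrm{Frac}\,\widehat{\mathcal K}}
\newcommand{\cD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rev}{\mathrm{rev}}

\begin{document}

\begin{abstract}
We give a short proof of Furusho's theorem that the profinite
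Grothendieck--Teichm\"uller group, and with it the absolute Galois group of
$\Q$, acts continuously and non-trivially on the group of profinite knots.
Every cap and cup can be moved to the left edge of a diagram, where the action
needs no correction terms. What remains to be checked takes one pentagon and
one hexagon. We also show that the action commutes with reversal of
orientation.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Arithmetic topology compares knots with primes and $3$-manifolds with number
rings \cite{Mo}. Furusho \cite{F1} went beyond the analogy: he made the
absolute Galois group $G_\Q$ act on a group built from knots. This paper
reaches his result by a shorter route.

A \emph{profinite tangle diagram} is a stack of caps, cups and profinite braids
(Definition \ref{def:diagram}). Closed connected diagrams, taken modulo six
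moves (Definition \ref{def:moves}), form the space $\hK$ of \emph{profinite
knots}. The first statement to be proved is the following.

\medskip
\noindent\textbf{Theorem A (Theorem \ref{thm:monoid}).}
\emph{Connected sum makes $\hK$ a commutative topological monoid. The monoid
$\mathcal K$ of ordinary oriented knots maps to it by a natural homomorphism
$h$ with dense image.}
\medskip

Let $\FK$ be its group of fractions, and let $\GT$ be the profinite
Grothendieck--Teichm\"uller group. The main theorem of \cite{F1} reads as
follows.

\medskip
\noindent\textbf{Theorem B (Theorems \ref{thm:group}, \ref{thm:GT} and
\ref{thm:Galois}).}
\emph{$\FK$ is an infinite commutative topological group, and Furusho's formula
\eqref{eq:action} defines a continuous action of $\GT$ on it by automorphisms.
Once an embedding $\overline\Q\hookrightarrow\mathbb C$ is fixed, this
restricts to a non-trivial continuous representation
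\[
\rho_0:G_\Q\to\mathrm{Aut}\,\FK,
\]
under which complex conjugation takes each ordinary knot to its mirror image.}
\medskip

The difficulty is to show that the formula respects the moves. For this purpose
\cite{F1} computes how the action changes when any number of strands is added
on the left and when any strand is cabled (Propositions 1.16, 1.18, 2.42 and
Lemma 1.19 there). These are case-by-case calculations with products of
arbitrarily many associators, and we need none of them. The action commutes
\emph{exactly} with doubling and deleting the \emph{first} strand, as one reads
off from generators (Proposition \ref{prop:first}). Any other strand is brought
to the first position by ordinary crossings, and one such crossing costs a
single pentagon and a single hexagon. The same idea gives the group law without
a calculation, since a diagram whose caps and cups lie at the left edge is
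acted on only through its braids. For non-triviality, the Jones polynomial with
$3$-adic coefficients replaces the pro-$l$ knots, the proalgebraic knots and
the Kontsevich invariant used in \cite{F1}.

Two points that \cite{F1} passes over quickly are settled on the way. The
products of quotient maps needed for continuity are again quotient maps (Lemma
\ref{lem:quotient}), and the correction factor in \eqref{eq:action} is the same
for both orientations of a strand (Proposition \ref{prop:key}). The second
point answers \cite[Problem 2.47]{F1}; see Corollary \ref{cor:rev}.

The definitions, the formula \eqref{eq:action} and the way its correction
factor absorbs a zigzag are Furusho's. Their proalgebraic model is due to
Kassel and Turaev \cite{KT}; see also \cite{F2}. Compatibility of $\GT$ with
strand doubling is well known \cite{Dr,LS,Ho}. Our contribution is to show how
little of it is needed, and we prove that part directly. Robertson and Singh
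\cite{RS} recently obtained a $\GT$-action connected with framed unoriented
profinite tangles by means of cyclic operads. There the category of tangles
stays fixed while the algebra structure it carries is transported, which is a
different statement from Theorem B.

No result of \cite{F1} is used. We quote only classical facts: the action of
$\GT$ on braids and the embedding of $G_\Q$ (Theorem \ref{thm:Drinfeld}), the
presentation of ordinary tangles by moves, and the Jones polynomial as a tangle
functor. We do not treat the framed variant in \cite[Appendix B]{F1}.

In \S\ref{sec:braids} we prepare two facts about braids. Theorem A is proved in
\S\ref{sec:ABC}, the Jones polynomial is extended to $\hK$ in
\S\ref{sec:Jones}, and Theorem B is proved in \S\ref{sec:action}.

\section{Profinite braids}\label{sec:braids}

After recalling $\GT$ (Definition \ref{def:GT}) and its action on braids
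(Theorem \ref{thm:Drinfeld}), we prove the two properties of this action that
we need, Lemma \ref{lem:hexagon} and Proposition \ref{prop:first}.

\begin{nota}\label{nota:braids}
Let $B_n$ be the braid group, with generators $\sigma_i$, unit $e_n$ and pure
subgroup $P_n$. A \emph{braid} is an element of the profinite completion
$\hB_n$; it is \emph{ordinary} if it lies in $B_n$. In $bb'$ the braid $b$ lies
above $b'$, and $\otimes$ denotes juxtaposition. We write $e$ for a trivial
braid whose width is clear from the context, and we add straight strands on the
right without mention. Put
\[
y_1=e,\qquad y_{i+1}=\sigma_iy_i\sigma_i,\qquad
\Delta=\sigma_1\sigma_2\sigma_1,\qquad \omega=\Delta^2=\sigma_1^2y_3 .
\]
In $y_i$ the $i$-th strand circles once around all the strands to its left.
Conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_2$, and $\omega$ is
central in $\hB_3$.

\emph{Cabling} replaces each strand by a prescribed number of parallel strands;
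the number $0$ means deletion. On a coset $bP_n$ it is a homomorphism of $P_n$
followed by a translation, so it extends continuously to $\hB_n$. By density,
identities between cablings of ordinary braids remain true for all braids.

If one strand of $b$ is \emph{marked}, then $b^{(k)}$ denotes the braid in
which this strand is replaced by $k$ strands. We have
$(bb')^{(k)}=b^{(k)}b'^{(k)}$ when the marked strands join up.
\end{nota}

\begin{defn}[\cite{Dr}]\label{def:GT}
Let $\widehat F_2$ be the free profinite group on $x,y$. For
$f\in\widehat F_2$ put $\varphi=f(\sigma_1^2,\sigma_2^2)\in\hB_3$, and let
$\varphi_{p,q,r}$ be its cabling with $p$, $q$ and $r$ strands. The profinite
group $\GT$ consists of the pairs
$\tau=(\lambda,f)\in\widehat\Z^\times\times\widehat F_2$ such that
$x\mapsto x^\lambda$, $y\mapsto f^{-1}y^\lambda f$ is an automorphism and
\begin{gather}
f(x,y)f(y,x)=1,\label{eq:two}\\
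f(z,x)z^mf(y,z)y^mf(x,y)x^m=1,\qquad
z=(xy)^{-1},\quad m=\tfrac{\lambda-1}2,\label{eq:hex}\\
\varphi_{1,1,2}\,\varphi_{2,1,1}
=(e_1\otimes\varphi)\,\varphi_{1,2,1}\,(\varphi\otimes e_1).\label{eq:pent}
\end{gather}
Its product is composition of automorphisms.
\end{defn}

Abelianizing \eqref{eq:pent} shows, as usual, that $f$ lies in the closed
commutator subgroup. Hence central factors in the arguments of $f$ can be
dropped, and $\varphi_{p,q,r}=e$ whenever $pqr=0$. We put
\[
f_i=f(y_i,\sigma_i^2)=\varphi_{i-1,1,1},\qquad\text{so that}\quad
f_1=e,\quad f_2=\varphi .
\]

\begin{thm}[\cite{Dr,Ih,IM}]\label{thm:Drinfeld}
\textup{(1)} The formula $\tau(\sigma_i)=f_i^{-1}\sigma_i^\lambda f_i$ defines
a continuous action $\GT\times\hB_n\to\hB_n$ by automorphisms.

\textup{(2)} An embedding $\overline\Q\hookrightarrow\mathbb C$ determines a
continuous injective homomorphism $G_\Q\to\GT$, which sends complex conjugation
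to $(-1,1)$.
\end{thm}

The formula shows that $\tau(b)$ has the same permutation as $b$ and that
$\tau(b\otimes e)=\tau(b)\otimes e$. The next lemma is known \cite{Dr,IM}. Its
proof is our only use of \eqref{eq:hex}.

\begin{lem}\label{lem:hexagon}
We have $\tau(\sigma_2\sigma_1)=y_3^m\,\sigma_2\sigma_1\,\varphi$ and
$\tau(y_3)=y_3^\lambda$.
\end{lem}

\begin{proof}
Take $x=\sigma_1^2$, $y=\sigma_2^2$ and $z=(xy)^{-1}$. The braid relation gives
\[
\sigma_2z\sigma_2^{-1}=\omega^{-1}x=y_3^{-1},\qquad
\sigma_1^{-1}z\sigma_1=\omega^{-1}y .
\]
By \eqref{eq:two} and \eqref{eq:hex}, $y^m\varphi x^m=f(z,y)z^{-m}f(x,z)$.
Therefore
\[
\tau(\sigma_2\sigma_1)=\varphi^{-1}\sigma_2\,y^m\varphi x^m\,\sigma_1
=\varphi^{-1}f(\omega^{-1}x,y)\,y_3^m\,\sigma_2\sigma_1\,f(x,\omega^{-1}y)
=y_3^m\sigma_2\sigma_1\varphi .
\]
Multiplying on the left by $\tau(\sigma_1)=\sigma_1x^m$ gives
$\tau(\Delta)=\omega^m\Delta\varphi$. By \eqref{eq:two},
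\begin{equation}\label{eq:flip}
\Delta\varphi=\varphi^{-1}\Delta .
\end{equation}
So $\tau(\omega)=\omega^{2m}\Delta\varphi\Delta\varphi=\omega^\lambda$, and
$\tau(y_3)=x^{-\lambda}\omega^\lambda=y_3^\lambda$.
\end{proof}

Let $H_n\subset\hB_n$ be the subgroup of braids whose permutation fixes $1$,
with the first strand marked. It is stable under $\GT$ and is topologically
generated by $y_2=\sigma_1^2$ and $\sigma_2,\dots,\sigma_{n-1}$. (It is the
completed Artin group of type $B$; compare \cite{LS,Ma}.)

\begin{prop}\label{prop:first}
For $b\in H_n$ and $k\in\{0,2\}$ we have $\tau(b^{(k)})=\tau(b)^{(k)}$.
\end{prop}

\begin{proof}
Both sides are continuous homomorphisms of $H_n$, so we check generators. For
$i\geqslant2$ we have $y_i^{(k)}=y_{i+k-1}$ and
$\sigma_i^{(k)}=\sigma_{i+k-1}$. Hence $f_i^{(k)}=f_{i+k-1}$ and
$\tau(\sigma_i)^{(k)}=\tau(\sigma_{i+k-1})$. Finally
$\tau(y_2)^{(k)}=y_{k+1}^\lambda=\tau(y_{k+1})$; the last equality is trivial
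for $k=0$ and is Lemma \ref{lem:hexagon} for $k=2$.
\end{proof}

\section{Profinite knots}\label{sec:knots}

This section contains the proofs of both theorems. We build the monoid in
\S\ref{sec:ABC}, an invariant of it in \S\ref{sec:Jones}, and the action in
\S\ref{sec:action}.

\subsection{ABC-construction}\label{sec:ABC}
We recall the definitions of \cite[\S2.1]{F1} in lighter notation, shorten the
list of moves (Lemma \ref{lem:moves}), and prove Theorem A.

\begin{defn}\label{def:diagram}
A \emph{fundamental diagram} is one of the following, with oriented strands:
\begin{itemize}
\item[(A)] a cap $a_i$, which joins the lower endpoints $i$ and $i+1$;
\item[(B)] a braid;
\item[(C)] a cup $c_i$, which joins the upper endpoints $i$ and $i+1$.
\end{itemize}
In (A) and (C) the other strands are straight. A \emph{diagram} is a finite
sequence $\gamma_n\cdots\gamma_1$ of fundamental diagrams, stacked upwards from
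$\gamma_1$, whose words of arrows $\up,\dn$ match at each level. Its
\emph{skeleton} is the graph whose vertices and edges are the endpoints and
strands of the $\gamma_j$. A \emph{knot diagram} has no lower or upper
endpoints and has a connected skeleton.

The diagrams form a countable disjoint union of finite products of the spaces
$\hB_n$. This space is locally compact, $\sigma$-compact and Hausdorff.
\end{defn}

The symbols $a_i,c_i$ stand for $a_{i-1,l}^\epsilon,c_{i-1,l}^\epsilon$ of
\cite{F1}. Unless they are specified, widths and orientations may be chosen in
any consistent way. A braid with no strands is omitted.

\begin{defn}\label{def:moves}
The following moves may be applied to consecutive factors of a diagram.
\begin{itemize}
\item[(T1)] Insert or remove a trivial braid.
\item[(T2)] Replace two braids by their product, or conversely.
\item[(T3)] $(e\otimes T_2)(T_1\otimes e)\leftrightarrow
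(T_1\otimes e)(e\otimes T_2)$ for diagrams $T_1,T_2$ placed side by side.
\item[(T4)] $b^{(s)}(e\otimes T\otimes e)\leftrightarrow
(e\otimes T\otimes e)\,b^{(r)}$, where a diagram $T$ with $r$ lower and $s$
upper endpoints slides along the marked strand of a braid $b$.
\item[(T5)] $a_{i+1}c_i\leftrightarrow e\leftrightarrow a_ic_{i+1}$.
\item[(T6)] $a_i\sigma_i^\nu\leftrightarrow a_i$ and
$\sigma_i^\nu c_i\leftrightarrow c_i$ for $\nu\in\widehat\Z$.
\end{itemize}
Diagrams related by finitely many moves are \emph{isotopic}, written
$T\sim T'$. We write $T\approx T'$ if (T5) is not needed. The space $\hK$ is
the quotient of the space of knot diagrams by isotopy.
\end{defn}

Knot diagrams form an open, closed and isotopy-stable set of diagrams, so this
is the topology of \cite{F1}. Both $\sim$ and $\approx$ are preserved by adding
straight strands on either side. They are also preserved by \emph{reflection},
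which reverses the sequence, exchanges $a_i$ with $c_i$, inverts the braids,
and keeps the word of arrows at each level.

We single out two instances of (T4) and (T3):
\begin{gather}
a_j\,b^{(2)}\approx b^{(0)}a_i,\label{eq:N}\\
a_{s+1}(X\otimes e_{n+2})\approx(X\otimes e_n)\,a_{r+1}.\label{eq:I}
\end{gather}
In \eqref{eq:N} the marked strand of $b$ runs from the lower position $i$ to
the upper position $j$. In \eqref{eq:I}, $X$ is a fundamental diagram with $r$
lower and $s$ upper endpoints. Taking $b=\sigma_i$ in \eqref{eq:N}, once with
each of its crossing strands marked, and reflecting the second identity gives
\begin{equation}\label{eq:slide}
a_{i+1}\approx a_i\sigma_{i+1}\sigma_i,\qquad
a_i\approx a_{i+1}\sigma_i\sigma_{i+1},\qquad
c_i\approx\sigma_{i+1}^{-1}\sigma_i^{-1}c_{i+1}.
\end{equation}
In particular, \emph{every diagram is $\approx$ to one whose caps and cups are
all $a_1$ and $c_1$}.

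\begin{lem}\label{lem:moves}
The relation $\approx$ is generated by \textup{(T1)}, \textup{(T2)},
\textup{(T6)}, \eqref{eq:N}, \eqref{eq:I} and their reflections.
\end{lem}

\begin{proof}
Moving one factor at a time, we may assume that $T,T_1,T_2$ in (T3) and (T4)
are fundamental. If only braids occur, the move is an identity in some $\hB_n$
and follows from (T2). By reflection it remains to treat caps.

The move (T4) for $T=e_p\otimes a_1\otimes e_q$ is \eqref{eq:N} for the braid
$b^{(p+1+q)}$. The move (T3) for $T_2=e_p\otimes a_1\otimes e_q$ is
\eqref{eq:I} for $X=T_1\otimes e_p$. The move (T3) for a cap $T_1$ and a braid
$T_2$ is \eqref{eq:N} for the braid $e\otimes T_2$, with a straight strand
marked.
\end{proof}

From now on, \emph{move} means (T5) or a move listed in Lemma \ref{lem:moves}.
Neither side of such a move contains a closed component.

Let $\cD$ be the space of knot diagrams $a_1Sc_1$ in which both the first cup
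and the last cap carry the word $\dn\up$. Any knot diagram is brought into
$\cD$ by applying (T6) with $\nu=1$ at each end where this is necessary. This
is a continuous retraction, so $\cD\to\hK$ is a quotient map. The
\emph{connected sum}
\[
(a_1Sc_1)\,\sharp\,(a_1S'c_1)=a_1SS'c_1
\]
makes $\cD$ a topological monoid with unit $O=a_1c_1$.

\begin{thm}\label{thm:monoid}
The product $\sharp$ descends to $\hK$ and makes it a commutative topological
monoid. There is a natural homomorphism $h:\mathcal K\to\hK$ with dense image.
\end{thm}

\begin{proof}
We use the notation of Lemma \ref{lem:insert} below. Let $D=a_1Sc_1\in\cD$. The
skeleton of $Sc_1$ is a single arc, so $L=a_1(e_1\otimes Sc_1)$ is a long knot.
By (T3) and (T5),
\[
L_2c_1\sim a_2c_1Sc_1\sim Sc_1 .
\]
Hence $D\sim\langle L\rangle$, and $D'\sharp D\sim L\cdot D'$ for all
$D'\in\cD$. By Lemma \ref{lem:insert}, the class of $D'\sharp D$ therefore
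depends on $D'$ only through its class.

Let $L'$ be the long knot obtained from $D'$ in the same way. The diagram
$a_1L_2L'_2c_1$ represents both $L\cdot\langle L'\rangle$ and
$L'\cdot\langle L\rangle$, so $D'\sharp D\sim D\sharp D'$. Thus $\sharp$ is
well defined and commutative on $\hK$. It is continuous because
$\cD^2\to\hK^2$ is a quotient map, by Lemma \ref{lem:quotient}.

Ordinary oriented tangles are presented by the diagrams with ordinary braids,
modulo the moves with ordinary braids and $\nu\in\Z$ \cite{Tu,BN}. This defines
$h$. On such diagrams $\sharp$ is the usual connected sum, and they are dense
in $\cD$.
\end{proof}

Two lemmas were used in this proof. The first is the classical trick of sliding
a small knot along a large one, which also underlies \cite[Theorem 2.16]{F1}.

A \emph{long knot} is a diagram $L$ from $\up$ to $\up$ with connected
skeleton. Its \emph{transpose} $L^*=a_1(e_1\otimes L\otimes e_1)c_2$ goes from
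$\dn$ to $\dn$. We write $L_j$ for $L$ or $L^*$, whichever the orientation
requires, placed on the $j$-th of several straight strands. The \emph{closure}
of $L$ is $\langle L\rangle=a_1L_2c_1\in\cD$.

\begin{lem}\label{lem:insert}
Insert $L_j$ at a vertex of the skeleton of a knot diagram $D$, where $j$ is
the position of that vertex in its level. The isotopy class $L\cdot D$ of the
result depends only on $L$ and the class of $D$. For $D\in\cD$ it is the class
of $D\sharp\langle L\rangle$.
\end{lem}

\begin{proof}
For a cap on $\dn\up$ and a cup onto $\up\dn$, the moves (T3) and (T5) give
\begin{align*}
a_1L_1&=a_1a_1L_2c_2\sim a_1L_2a_3c_2\sim a_1L_2,\\
L_2c_1&=a_2L_3c_3c_1\sim a_2c_1L_1c_1\sim L_1c_1 .
\end{align*}
The opposite orientations follow, because $a_1\sim a_1\sigma_1$ and
$c_1\sim\sigma_1c_1$, and $L$ slides through $\sigma_1$ by (T4). So $L$ slides
around every cap and cup. It slides along all other edges by (T3) and (T4). As
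the skeleton is connected, the choice of vertex is irrelevant.

Suppose a move changes some consecutive factors of $D$. They contain no closed
component, so they have a lower or an upper endpoint. After inserting $L$ there
we can still perform the move. This proves invariance. For the last assertion,
insert $L$ at the right end of the first cup.
\end{proof}

A product of quotient maps need not be a quotient map. The second lemma adapts
the standard argument for countable unions of compact spaces (compare
\cite{Mi}) to quotients that need not be Hausdorff.

\begin{lem}\label{lem:quotient}
\textup{(1)} For $j=1,2$ let $X_j$ be a locally compact Hausdorff space and
$E_j\subset X_j^2$ a $\sigma$-compact equivalence relation. Then
$X_1\times X_2\to X_1/E_1\times X_2/E_2$ is a quotient map.

\textup{(2)} Isotopy is a $\sigma$-compact relation on $\cD$.
\end{lem}

\begin{proof}
(1) Let $W\subset X_1\times X_2$ be open and saturated, and let
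$(x_1,x_2)\in W$. Write $E_j$ as an increasing union of compact sets $E_{j,n}$,
and put $C_{j,0}=\{x_j\}$. Suppose that the $C_{j,n}$ are compact and
$C_{1,n}\times C_{2,n}\subset W$. Then the two sets
$C_{j,n}\cup E_{j,n}(C_{j,n})$ are compact, and their product lies in $W$. By
the tube lemma and local compactness they have compact neighbourhoods
$C_{j,n+1}$ whose product lies in $W$. The sets $U_j=\bigcup_nC_{j,n}$ are open
and saturated, and $(x_1,x_2)\in U_1\times U_2\subset W$.

(2) Fix the shapes, orientations and permutations of all factors, and the kind
and place of a move. The pairs of diagrams so related are parametrized
continuously by a compact space of braids and exponents $\nu$. There are
countably many such choices, and a composite of compact relations is compact.
So isotopy is $\sigma$-compact on the space of all diagrams, and hence on its
closed subset $\cD$.
\end{proof}

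\subsection{The $3$-adic Jones polynomial}\label{sec:Jones}
The invariant constructed here will show that the group and the action are
non-trivial.

Let $V_K(t)\in\Z[t^{\pm1}]$ be the Jones polynomial of an ordinary knot $K$. It
is multiplicative under connected sum, and $V_K(1)=1$. Its values on the two
trefoils are $t+t^3-t^4$ and $t^{-1}+t^{-3}-t^{-4}$ \cite{J}. Moreover, there
is a monoidal functor $Q$ from ordinary oriented tangles to free
$\Z[q^{\pm1}]$-modules of finite rank with $Q(K)=(q+q^{-1})V_K(q^2)$ for every
knot $K$ (\cite{Tu}, \cite[Chapter XII]{Ka}).

We extend scalars to the profinite ring $R=\Z_3[[q-1]]$. It contains
$\Z[q^{\pm1}]$, and $q+q^{-1}$ is a unit in it.

\begin{prop}\label{prop:Jones}
There is a monoid homomorphism $J:\hK\to R^\times$ with $J(h(K))=V_K(q^2)$ for
all $K\in\mathcal K$.
\end{prop}

\begin{proof}
The group $B_n$ acts on the free $R$-module $\bigoplus_\epsilon Q(\epsilon)$,
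where $\epsilon$ runs over the words of length $n$. The automorphism group of
this module is profinite, so the action extends continuously to $\hB_n$. Thus
$Q$ extends continuously to all diagrams.

The values of $Q$ on the two sides of a move agree for ordinary braids and
$\nu\in\Z$. By density they always agree. Put $J=Q/(q+q^{-1})$ on $\cD$. On the
dense submonoid of ordinary diagrams, $J$ is multiplicative and takes values in
the closed subgroup $1+(q-1)R$ of $R^\times$. By continuity the same holds on
$\cD$.
\end{proof}

\subsection{Action of the absolute Galois group}\label{sec:action}
We pass to the group of fractions (Theorem \ref{thm:group}), let $\GT$ act on
it (Theorem \ref{thm:GT}), and restrict to $G_\Q$ (Theorem \ref{thm:Galois}).

\begin{defn}
The group $\FK$ is the quotient space of $\hK^2$ in which $r/s=r'/s'$ if and
only if $r\sharp s'\sharp t=r'\sharp s\sharp t$ for some $t\in\hK$. Its product
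is induced by $\sharp$. A knot diagram $D$ also denotes the element $D/O$.
\end{defn}

\begin{thm}\label{thm:group}
$\FK$ is an infinite commutative topological group, in which the two trefoils
are distinct.
\end{thm}

\begin{proof}
The map $\pi:\cD^2\to\hK^2\to\FK$ is a composite of quotient maps. By Lemma
\ref{lem:quotient}(2), the set of $(r,s,r',s',t)\in\cD^5$ with
$r\sharp s'\sharp t\sim r'\sharp s\sharp t$ is a countable union of closed
sets, hence $\sigma$-compact. It projects onto the equivalence relation defined
by $\pi$. So Lemma \ref{lem:quotient}(1) shows that
\begin{equation}\label{eq:quot}
\pi\times\pi\quad\text{and}\quad\mathrm{id}_{\GT}\times\pi\quad
\text{are quotient maps.}
\end{equation}
Multiplication and inversion lift to continuous maps $\cD^4\to\cD^2$ and
$\cD^2\to\cD^2$, so they are continuous.

Since $J$ takes values in a group, it extends to $\FK$. It separates the two
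trefoils and sends each of them to an element of infinite order.
\end{proof}

\begin{defn}[{\cite[Definition 2.39]{F1}}]\label{def:action}
For $\tau=(\lambda,f)\in\GT$ define a substitution $F=F_\tau$ on diagrams,
factor by factor, by
\[
F(a_i)=a_if_i,\qquad F(b)=\tau(b),\qquad F(c_i)=f_i^{-1}c_i .
\]
We omit the trivial braid $f_1$, so that $F$ fixes $a_1$ and $c_1$. The $f_i$
are pure and $\tau$ preserves permutations. Hence $F$ preserves knot diagrams,
and $Z=a_2\varphi c_1$ on $\up$ is a long knot. Put
$\Lambda_\tau=\langle Z\rangle$; up to (T3), this is the knot $\Lambda_f$ of
\cite{F1}. Let $\alpha(D)$ be the number of caps of $D$. For knot diagrams
$r,s$ set
\begin{equation}\label{eq:action}
\tau\Bigl(\frac rs\Bigr)=
\frac{F_\tau(r)\,\sharp\,\Lambda_\tau^{\sharp\alpha(s)}}
     {F_\tau(s)\,\sharp\,\Lambda_\tau^{\sharp\alpha(r)}} .
\end{equation}
\end{defn}

\begin{thm}\label{thm:GT}
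Formula \eqref{eq:action} defines a continuous action $\GT\times\FK\to\FK$ by
group automorphisms.
\end{thm}

\begin{proof}
For a knot diagram $D$ put $n(D)=\alpha(D)-1$ and
\[
\theta_\tau(D)=F_\tau(D)\big/\Lambda_\tau^{\sharp n(D)}\in\FK .
\]
By Proposition \ref{prop:key} below, the moves other than (T5) change neither
$n(D)$ nor the class of $F_\tau(D)$. Inserting a zigzag by (T5) raises $n(D)$
by one. It also inserts $Z$ into $F_\tau(D)$, which multiplies its class by
$\Lambda_\tau$ (Lemma \ref{lem:insert}). So $\theta_\tau$ is an isotopy
invariant.

On $\cD$ the function $n$ is additive. Since $F_\tau$ fixes $a_1$ and $c_1$, we
also have $F_\tau(D\sharp D')=F_\tau(D)\sharp F_\tau(D')$. Thus $\theta_\tau$
is a homomorphism $\hK\to\FK$. Its extension to $\FK$ is exactly
\eqref{eq:action}. For $\tau=(1,1)$ it is the identity.

Let $\tau,\upsilon\in\GT$. If all caps and cups of $D$ are $a_1$ and $c_1$,
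then $F_\tau F_\upsilon(D)=F_{\tau\upsilon}(D)$ by Theorem \ref{thm:Drinfeld}.
By \eqref{eq:slide} and Proposition \ref{prop:key}(1), it follows that
$F_\tau F_\upsilon(D)\approx F_{\tau\upsilon}(D)$ for every $D$. Hence
\[
\tau(F_\upsilon(D))=F_{\tau\upsilon}(D)\big/\Lambda_\tau^{\sharp n(D)} .
\]
The circle with one zigzag, $\Omega=a_1a_3c_2c_1\in\cD$, has $n(\Omega)=1$ and
$F_\upsilon(\Omega)\sim\Lambda_\upsilon$ for all $\upsilon$. Taking $D=\Omega$
gives $\tau(\Lambda_\upsilon)=\Lambda_{\tau\upsilon}/\Lambda_\tau$. Therefore,
with $n=n(D)$,
\[
\tau(\upsilon(D))
=\frac{F_{\tau\upsilon}(D)/\Lambda_\tau^{\sharp n}}
      {(\Lambda_{\tau\upsilon}/\Lambda_\tau)^{\sharp n}}
=(\tau\upsilon)(D).
\]
Knot diagrams generate $\FK$, so we have an action, necessarily by
automorphisms.

Finally, the numerator and denominator of \eqref{eq:action} define a continuous
map $\GT\times\cD^2\to\cD^2$. By \eqref{eq:quot} the action is continuous.
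\end{proof}

It remains to prove the proposition on which this argument rests.

\begin{prop}\label{prop:key}
\textup{(1)} If $T\approx T'$, then $F(T)\approx F(T')$.

\textup{(2)} For either orientation of the $i$-th strand,
$F(a_{i+1}c_i)\sim Z_i\sim F(a_ic_{i+1})$.
\end{prop}

\begin{proof}
The substitution $F$ commutes with reflection and with adding straight strands
on the right. By Lemma \ref{lem:moves}, for (1) it suffices to check (T1),
(T2), (T6) for caps, \eqref{eq:I} and \eqref{eq:N}.

\smallskip\noindent\emph{Step 1: the easy moves.}
The moves (T1) and (T2) are respected because $\tau$ is a homomorphism. For
(T6),
\[
F(a_i\sigma_i^\nu)\approx a_i\sigma_i^{\lambda\nu}f_i\approx a_if_i=F(a_i).
\]
For \eqref{eq:I}, slide $F(X)$ along the first strand of $\varphi$ by (T4), and
then use (T3):
\[
a_{s+1}f_{s+1}(F(X)\otimes e)\approx a_{s+1}(F(X)\otimes e)f_{r+1}
\approx(F(X)\otimes e)\,a_{r+1}f_{r+1}.
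\]

\smallskip\noindent\emph{Step 2: three adjacent strands.}
Fix $i$ and write $T^+=e_{i-1}\otimes T\otimes e$. Cabling the first strand of
\eqref{eq:pent} with $i-1$ strands gives
\[
uf_{i+1}=\varphi^+vf_i,\qquad\text{where}\quad
u=\varphi_{i-1,1,2},\quad v=\varphi_{i-1,2,1}.
\]
In $v$ the strands $i$ and $i+1$ run parallel. So $v$ commutes with $\sigma_i$,
and $a_iv\approx\varphi_{i-1,0,1}\,a_i\approx a_i$ by \eqref{eq:N}. Likewise
$u$ commutes with $\sigma_{i+1}$, and $a_{i+1}u\approx a_{i+1}$.

Put $g=vf_i$. Substituting $f_i=v^{-1}g$ and $f_{i+1}=u^{-1}\varphi^+g$ in the
definition of $F$, we get, for $k=1,2$,
\begin{equation}\label{eq:shift}
F(\sigma_k^+)=g^{-1}F(\sigma_k)^+g,\qquad
F(a_k^+)\approx F(a_k)^+g,\qquad
F(c_k^+)\approx g^{-1}F(c_k)^+ .
\end{equation}
Here $\sigma_k$ has three strands, $a_k$ goes from three strands to one, and
the third formula is the reflection of the second.

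\smallskip\noindent\emph{Step 3: the move \eqref{eq:N}.}
Call a marked braid \emph{good} if $F$ respects \eqref{eq:N} for it. Inverses
of good braids are good, and so are products in which the marked strands join
up. Every $b\in H_n$ is good, since Proposition \ref{prop:first} gives
\[
a_1\tau(b^{(2)})=a_1\tau(b)^{(2)}\approx\tau(b)^{(0)}a_1=\tau(b^{(0)})\,a_1 .
\]

Next consider $\sigma_i$, with the strand from $i+1$ to $i$ marked. We must
show that $F(a_i\sigma_{i+1}\sigma_i)\approx F(a_{i+1})$. By \eqref{eq:shift}
we may take $i=1$ and three strands. Then Lemma \ref{lem:hexagon} gives
\[
F(a_1\sigma_2\sigma_1)\approx a_1y_3^m\sigma_2\sigma_1\varphi
\approx a_1\sigma_2\sigma_1\varphi\approx a_2\varphi=F(a_2).
\]
Here $a_1y_3^m\approx a_1$ is \eqref{eq:N} for $y_2^m\in H_2$. So $\sigma_i$ is
good.

A braid whose marked strand runs from $i$ to $j$ can be written as
\[
(\sigma_1\cdots\sigma_{j-1})^{-1}\,b\,(\sigma_1\cdots\sigma_{i-1})
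\qquad\text{with } b\in H_n .
\]
It is therefore good. This proves (1).

\smallskip\noindent\emph{Step 4: zigzags.}
By \eqref{eq:shift},
\[
F(a_{i+1}c_i)\approx(a_2\varphi c_1)^+,\qquad
F(a_ic_{i+1})\approx(a_1\varphi^{-1}c_2)^+ .
\]
The moves \eqref{eq:slide} and (T6) give $a_1\Delta\approx a_2$ and
$\Delta c_1\approx c_2$. So by \eqref{eq:flip} the two right-hand sides agree:
\[
a_1\varphi^{-1}c_2\approx a_1\varphi^{-1}\Delta c_1
\approx a_1\Delta\varphi c_1\approx a_2\varphi c_1 .
\]
This proves (2) for an upward strand.

For a downward strand, let $Z'$ be the diagram $a_2\varphi c_1$ on $\dn$. We
must show that $Z'\sim Z^*$. On the word $\dn\up$ we have
$a_1(a_1c_2)\approx a_1(a_3c_2)$ by (T3). Applying $F$, and using (1) and the
formulas just proved, we obtain $a_1(Z'\otimes e_1)\approx a_1(e_1\otimes Z)$.
Hence
\[
Z^*=a_1(e_1\otimes Z\otimes e_1)c_2\approx a_1(Z'\otimes e_2)c_2
\approx a_1c_2Z'\sim Z' .\qedhere
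\]
\end{proof}

We can now complete the proof of Theorem B.

\begin{thm}\label{thm:Galois}
Fix an embedding $\overline\Q\hookrightarrow\mathbb C$. Then \eqref{eq:action}
makes $\FK$ a topological $G_\Q$-module. Complex conjugation takes each
ordinary knot to its mirror image, and the representation
$\rho_0:G_\Q\to\mathrm{Aut}\,\FK$ is non-trivial.
\end{thm}

\begin{proof}
Restrict the action of Theorem \ref{thm:GT} along $G_\Q\to\GT$. Complex
conjugation corresponds to $\tau=(-1,1)$. For this element all $f_i$ are
trivial, $\Lambda_\tau\sim O$, and $F_\tau$ replaces each $\sigma_i$ by
$\sigma_i^{-1}$. So it takes mirror images. In particular it exchanges the two
trefoils, which are distinct by Theorem \ref{thm:group}.
\end{proof}

Step 4 has a further consequence. Let $\rev$ be the operation that reverses all
arrows of a diagram. It permutes the moves, and for $a_1Sc_1\in\cD$ the move
(T6) gives
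\[
\rev(a_1Sc_1)\sim a_1\sigma_1^{-1}\rev(S)\,\sigma_1c_1\in\cD .
\]
So $\rev$ induces an automorphism of $\hK$ and of $\FK$. Problem 2.47 of
\cite{F1} asks whether it commutes with $G_\Q$, and the discussion there
reduces the question to the equality $\rev(\Lambda_\tau)=\Lambda_\tau$.

\begin{cor}\label{cor:rev}
Reversal of orientation commutes with the action of $\GT$, and hence with that
of $G_\Q$.
\end{cor}

\begin{proof}
Since $\rev(Z)=Z'\sim Z^*$ and $\rev(O)\sim O$, Lemma \ref{lem:insert} gives
\[
\rev(\Lambda_\tau)\sim Z\cdot\rev(O)=Z\cdot O\sim\Lambda_\tau .
\]
Moreover $\rev$ commutes with $F_\tau$ and preserves $\alpha$. The claim now
follows from \eqref{eq:action}.
\end{proof}

\end{document}
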